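# Exact vanishing of the typical local density of states and scattering rate in the many-body localized phase

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exact diagonalization of short chains indicates that the typical local density of states (LDOS) and the typical single-particle scattering rate vanish in the many-body localized (MBL) phase. We derive this behavior with bounds valid for every eigenstate, every chain length and arbitrarily small broadening $\eta$. For interacting spinless fermions at a fixed large disorder strength $W$, we show that it suffices to change a small fraction $\kappa$ of the independent on-site energies. With no further assumption, $\rho_{typ}=[1+O(\kappa)]\,e^2\eta/(\pi W^2)$, $\Gamma_{typ}=O(\eta^{1-\kappa})$, and the LDOS distribution has a $\rho^{-3/2}$ tail. For strictly independent site and bond disorder, the laws for the typical values, averaged over a narrow frequency window, follow from limited level attraction. The typical LDOS vanishes for integrals of motion of any localization length $\xi$, and it vanishes linearly if $\xi<1/\ln2$. We also prove that, at fixed $\eta$ and any $W$, both quantities yield order parameters separating thermal eigenstates from eigenstates with frozen densities.

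---

Anderson localization [1] is expected to survive interactions in strongly disordered chains, producing the many-body localized (MBL) phase. Basko, Aleiner and Altshuler [2] characterized this phase through the single-particle self-energy: its imaginary part should typically vanish when the broadening is removed after the thermodynamic limit. The phase is now usually described by a complete set of local integrals of motion, or l-bits [3].

The l-bit description has been put on a mathematical footing. Imbrie's construction [4] and the recent proofs of Refs. [5,6] assume limited level attraction (LLA), which remains unproved. Ref. [6] also treats an Ising chain with heavy-tailed weak links without LLA, and derives area laws, transport bounds and logarithmic light cones from l-bits. De Roeck, Giacomin, Huveneers and Prośniak [7] proved without LLA that l-bits exist with a probability that decays exponentially, at a small rate, in the chain length. These results do not concern the self-energy.

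In this work we prove that the typical local density of states (LDOS) and the typical scattering rate vanish in the MBL phase, and we bound how fast. The l-bits are taken from Refs. [5,7]. The main new step is control of the inverse of the interacting Green's function matrix, uniformly in the system size.

The closest earlier work is that of Jana, Chandra and Garg [8,9]. They proposed the two typical values as order parameters, using chains of up to 18 sites at a broadening $\eta\approx10^{-2}$. Ref. [9] states the expectation $\rho_{typ}\propto\eta$ by analogy with the Anderson model. Related diagnostics appear in Ref. [10], and discrete eigenstate spectra were argued from l-bits in Ref. [11]. Linear scaling with $\eta$ and tails with exponent $3/2$ are familiar from self-consistent theories of one-particle and Fock-space localization [12]. To our knowledge, none of these laws has been proved for the real-space Green's function of an interacting chain.

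We consider the open chain

$$H=-\sum_{i=1}^{L-1}t_i\,(c_i^\dagger c_{i+1}+h.c.)+\sum_{i=1}^L\epsilon_in_i+\sum_{i=1}^{L-1}V_i\,n_in_{i+1},\tag{1}$$

with real parameters $|\epsilon_i|\le W$ and $|t_i|,|V_i|\le J$. Up to boundary conditions, the model of Ref. [8] has $t_i=V_i=J$ and independent $\epsilon_i$ uniform on $[-W,W]$. We take the spectrum of $H$ to be simple. This holds for almost every $\epsilon$, because the discriminant is a nonzero polynomial in the $\epsilon_i$.

Let $z=\omega+i\eta$ with $0<\eta\le J$. The Green's function of an eigenstate $|n\rangle$ is

$$G_{jk}(z)=\langle n|c_j\frac1{z-H+E_n}c_k^\dagger|n\rangle+\langle n|c_k^\dagger\frac1{z+H-E_n}c_j|n\rangle.\tag{2}$$

As in Ref. [8], the LDOS is $\rho_i=-\mathrm{Im}\,G_{ii}/\pi$ and the scattering rate is $\Gamma_i=-\mathrm{Im}\,\Sigma_{ii}$. Here $\Sigma=G_0^{-1}-G^{-1}$, and $G_0$ is the Green's function matrix of the same sample without interactions.

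Typical values are geometric means over sites, eigenstates and disorder. The eigenstates may be selected by any rule that is unchanged by a common shift of all $\epsilon_i$. An example is the choice of half-filled states nearest to a given rescaled energy. Unless stated otherwise, $C$, $c$ and the constants in $O(\cdot)$ are absolute.

**Theorem 1.** *There are constants $a,w>0$ with the following property. Let $W\ge wJ$ and $\kappa=(J/W)^a$. For every $L$ and all fixed $t_i,V_i$, there is a probability law $\mathsf P_*$ for $(\epsilon_i)\in[-W,W]^L$ such that:*

*(i) A sample of $\mathsf P_*$ can be obtained from independent uniform energies by changing an expected fraction at most $\kappa$ of them.*

*(ii) Under $\mathsf P_*$, at $\omega=0$ and for all $0<\eta\le J$,*

$$\rho_{typ}=\frac{e^2}{\pi}\frac{\eta}{W^2}\,[1+O(\kappa)],\qquad\rho_{avg}=\frac{1+O(\kappa)}{2W},\tag{3}$$

$$\Gamma_{typ}\le\eta\left[(2+J/\eta)^{\kappa}-1\right].\tag{4}$$

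*(iii) At $\omega=0$, for a uniformly chosen site and $16/W^2\le y\le\kappa/\eta^2$,*

$$\mathrm{Prob}\,(\pi\rho_i/\eta>y)=\frac{1+O(\kappa)}{W\sqrt y}.\tag{5}$$

No bound depends on $L$. Both typical values are therefore exactly zero when $L\to\infty$ is followed by $\eta\to0$, at fixed hopping, interaction and disorder strength. The average LDOS stays finite, and $\rho_{typ}/\rho_{avg}\simeq2e^2\eta/(\pi W)$. Eq. (4) also gives $\Gamma_{typ}<\eta$ unless $\eta/J$ is exponentially small in $1/\kappa$. That inequality was observed numerically in Ref. [8].

The modification in (i) serves to remove resonant regions and to supply a small average over frequency. Behind Theorem 1 are two deterministic results, which do allow resonant regions.

Let $\chi_j=c_j+c_j^\dagger$. We say that a sample has *l-bits* if there are commuting Hermitian operators $\tau_1,\dots,\tau_L$, with $\tau_x^2=1$ and $[\tau_x,H]=0$, whose eigenvalues label the eigenstates uniquely and which obey

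$$\|[\tau_x,\chi_j]\|\le2\,\zeta^{\,|x-j|-r_x},\qquad\zeta=e^{-1/\xi}.\tag{6}$$

The integers $r_x\ge0$ are core radii, which are large near resonances. We write $M=L^{-1}\sum_xr_x^2$, and $\langle\cdot\rangle_\Omega$ for the average over sites and over $|\omega|\le\Omega$.

**Theorem 2.** *Assume (6), with any $\xi<\infty$. Let $0<\theta\le1$ and $\theta<1/(\xi\ln2)$. For every eigenstate and every $\Omega>0$, in units $J=1$,*

$$\langle\ln\rho_i\rangle_\Omega\le\theta\ln\eta+C_{\xi,\theta,\Omega}\,(1+M).\tag{7}$$

In any eigenstate, localized or not, one also has $\pi\rho_i\ge\eta/(|z-\epsilon_i|+5J)^2$. Suppose that the disorder average of $M$ is bounded in $L$, as it is in the classes $L_k$-LIOM of Ref. [6] with $k>2$. Then the typical LDOS over any fixed frequency window vanishes as a power of $\eta$. It is of exact order $\eta$ for $\xi<1/\ln2$, which is also the stability condition of avalanche theory [13].

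The mechanism is a count. Adding or removing a particle flips an l-bit at distance $d$ with amplitude at most of order $\zeta^d$. Only about $4^d$ final states have all their flips within that distance, so a typical frequency is far from every strong line.

This count does not control the scattering rate. The poles of $\Sigma$ come from zeros of $\det G$ [14], and they are eigenvalues of an operator from which the bare fermion modes have been projected out. Such a projection can destroy localization. For example, a clean chain with a random side site attached to every site is localized, but deleting the side sites restores a band. We bound the effect of possibly extended zeros with a determinant estimate.

Let $\rho_i^0=\eta/(\pi|z-\epsilon_i|^2)$ be the LDOS of an isolated site.

**Theorem 3.** *Assume (6) with $\zeta\le8^{-8}$, and let $W\ge10J$. Put*

$$\delta=\zeta^{1/8}+(J/W)^{1/2}+M\ln(1/\zeta).$$

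*For every eigenstate and $0<\Omega\le W$,*

$$\big\langle|\ln(\rho_i/\rho_i^0)|\big\rangle_\Omega\le C\delta\,\frac W\Omega,\tag{8}$$

$$\big\langle\ln(1+\Gamma_i/\eta)\big\rangle_\Omega\le C\delta\,\frac W\Omega\,\ln(2+J/\eta).\tag{9}$$

These bounds are linear in $M$, so they can be averaged over rare resonant regions.

**Corollary.** *Let $t_i=u_it$ and $V_i=u_iV$ with $|t|,|V|\le J$. Let the $u_i\in[0,1]$ and $\epsilon_i\in[-W,W]$ all be independent and uniform. Assume LLA, as stated in Sec. IV of the Supplementary Material. Then (4) and the formula for $\rho_{typ}$ in (3) hold for $W\ge wJ$, with the geometric mean taken also over $|\omega|\le\kappa^2W$. The constants now depend on those in LLA.*

The full distribution refines the picture of a narrow peak near zero found in Ref. [8]. By (5), the peak has width of order $\eta/W^2$. It carries a tail, corresponding to a density $\propto\rho^{-3/2}$, that extends to $\rho\sim\kappa/\eta$. This tail is why the average survives as $\eta\to0$.

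We finally turn to fixed broadening, where the lower bound on $\rho_i$ shows that $\rho_{typ}$ never vanishes. A sharp, energy-resolved criterion can still be extracted.

In a given sample, let $\mathcal S$ be any set of eigenstates, such as an energy bin. An overbar denotes the mean over $\mathcal S$, and $\tilde\rho_i$ is the geometric mean over $\mathcal S$. Define

$$D_i=\int\bar\rho_i\,\ln(\bar\rho_i/\tilde\rho_i)\,d\omega .$$

Let $\Gamma_i^{ens}$ be the scattering rate obtained from $\bar G$. Let $m_i=V_{i-1}n_{i-1}+V_in_{i+1}$ be the Hartree field. Then $q_i=\mathrm{Var}_{\mathcal S}\langle n|m_i|n\rangle/J^2$ is an Edwards–Anderson parameter for frozen densities.

**Theorem 4.** *For every sample of (1), at any disorder strength and any $0<\eta\le J$,*

$$D_i\ge c\,q_i^2,\tag{10}$$

$$\frac1\pi\int(\Gamma_i^{ens}-\bar\Gamma_i)\,d\omega=J^2q_i+\sum_{j=i\pm1}V_{\min(i,j)}^2\,\mathrm{Var}_{\mathcal S}\langle n|c_i^\dagger c_j|n\rangle.\tag{11}$$

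*If eigenstate thermalization holds in $\mathcal S$, then $D_i$ and (11) both tend to zero as $L\to\infty$ at fixed $\eta$.*

Eigenstate thermalization is meant in the weak sense: $\mathrm{Var}_{\mathcal S}\langle n|O|n\rangle\to0$ uniformly over observables of norm one within any fixed distance of $i$. Theorem 4 applies to each energy bin separately. Both quantities therefore detect a mobility edge between thermal and frozen states, if one exists.

In summary, l-bits force the typical LDOS to vanish, and strongly localized l-bits force the typical scattering rate to vanish. This connects the l-bit description of MBL to the original self-energy criterion. The results are unconditional for the law $\mathsf P_*$ and conditional on LLA for independent site and bond disorder.

We have not proved the existence of l-bits for strictly independent on-site disorder with uniform couplings. Nor have we shown that the typical values stay positive as $\eta\to0$ at weak disorder. The constant $w$ is not an estimate of the transition point, and we do not know whether the exponent $1-\kappa$ for $\Gamma_{typ}$ can be raised to one.

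---

# Supplementary Material

## I. Green's function and self-energy as projections

We use the projection method of Mori [15]. Since $H$ is real with simple spectrum, its eigenvectors can be chosen real. Fix an eigenstate $|n\rangle$ with $N$ particles. On the sum of the sectors with $N+1$ and $N-1$ particles, define

$$\mathcal L=(H-E_n)\oplus(E_n-H),\qquad R=(z-\mathcal L)^{-1},\qquad e_j=\chi_j|n\rangle .$$

The $e_j$ are real and $\{\chi_j,\chi_k\}=2\delta_{jk}$, so they are orthonormal. Eq. (2) becomes

$$G_{jk}=\langle e_j,Re_k\rangle=G_{kj},\qquad\pi\rho_j=\eta\|Re_j\|^2.\tag{S1}$$

Commuting $H$ with $c_k^\dagger$ and $c_k$ gives

$$f_k:=(\mathcal L-\epsilon_k)e_k=-t_{k-1}e_{k-1}-t_ke_{k+1}+m_ke_k,\tag{S2}$$

where couplings outside the chain are zero. For any coefficients $v_k$,

$$\Big\|\sum_kv_kf_k\Big\|\le5J\|v\|_2.\tag{S3}$$

It suffices to check this for real $v$, because the $f_k$ are real. The hopping terms contribute at most $2J\|v\|_2$. The Hermitian operators $m_k\chi_k$ with $k$ even anticommute pairwise and have squares at most $4J^2$. The same holds for $k$ odd. The two classes together contribute at most $2\sqrt2J\|v\|_2$.

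The identities $1=\langle(\bar z-\mathcal L)e_j,Re_j\rangle$ and $(z-\epsilon_j)Re_j=e_j+Rf_j$ now give

$$\Big(1+\frac{5J}{|z-\epsilon_j|}\Big)^{-2}\le\frac{\rho_j}{\rho_j^0}\le\Big(1+\frac{5J}\eta\Big)^2.\tag{S4}$$

The matrix $-\mathrm{Im}\,G$ is $\eta$ times the Gram matrix of the independent vectors $Re_j$. Hence $G$ and all its principal submatrices are invertible for nonreal $z$. Put

$$\psi_k=\sum_l(G^{-1})_{lk}\,Re_l .$$

This is the unique vector in the span of the $Re_l$ with $\langle e_j,\psi_k\rangle=\delta_{jk}$. It satisfies $(z-\mathcal L)\psi_k=\sum_l(G^{-1})_{lk}e_l$.

Taking the inner product with $\psi_k$ gives $\mathrm{Im}(G^{-1})_{kk}=\eta\|\psi_k\|^2$. Since $\mathrm{Im}(G_0^{-1})_{kk}=\eta$,

$$1+\Gamma_k/\eta=\|\psi_k\|^2.\tag{S5}$$

Let $\Pi$ project onto the orthogonal complement of all the $e_j$. Then $\psi_k=e_k+\Pi\psi_k$ and $\Pi(z-\mathcal L)\psi_k=0$. With (S2), this gives $\Pi\psi_k=(z-\Pi\mathcal L\Pi)^{-1}\Pi m_ke_k$. Therefore

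$$\Gamma_k=\eta\,\|(z-\Pi\mathcal L\Pi)^{-1}\Pi m_ke_k\|^2,\qquad\|\psi_k\|\le1+2J/\eta.\tag{S6}$$

## II. Typical LDOS for arbitrary localization length

We prove Theorem 2 with a fractional moment, in the spirit of Ref. [16]. Here the average is over frequency.

Label each eigenstate with $N\pm1$ particles by the nonempty set $S$ of l-bits in which it differs from $|n\rangle$. Let $\lambda_S$ be its eigenvalue under $\mathcal L$, and let $a_S(j)=\langle S|\chi_j|n\rangle$. By (6),

$$\sum_{S\ni x}a_S(j)^2=\tfrac14\big\|[\tau_x,\chi_j]|n\rangle\big\|^2\le\zeta^{2(|x-j|-r_x)}.\tag{S7}$$

Define $d_j(S)=\max_{x\in S}|x-j|$. At most $2\cdot4^d$ sets have $d_j(S)=d$, and each of them contains $j+d$ or $j-d$.

For $0<\beta<1$, let

$$\ell_j=\max_x\,(r_x-\beta|x-j|)\ge0 .$$

Since $\sum_j(r_x-\beta|x-j|)_+\le2r_x^2/\beta$, we have

$$L^{-1}\sum_j\ell_j\le2M/\beta.\tag{S8}$$

By (S7), the sets with $d_j(S)=d$ have total weight at most $2\zeta^{2(1-\beta)d-2\ell_j}$. For $0<s<1$, Hölder's inequality gives

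$$\sum_S|a_S(j)|^{2s}\le2\,\zeta^{-2s\ell_j}\sum_{d\ge0}\big(4^{1-s}\zeta^{2s(1-\beta)}\big)^d.\tag{S9}$$

At $s=1/(1+\theta)$ and $\beta=0$, the ratio of this series is $(4^\theta\zeta^2)^s<1$. We may therefore fix $s<1/(1+\theta)$ and $\beta>0$ for which it converges.

Using $\eta/(x^2+\eta^2)\le\eta^\theta|x|^{-1-\theta}$ in (S1), we find

$$(\pi\rho_j/\eta^\theta)^s\le\sum_S|a_S(j)|^{2s}\,|\omega-\lambda_S|^{-b},\qquad b=s(1+\theta)<1 .$$

The average of $|\omega-\lambda|^{-b}$ over any interval of length $2\Omega$ is at most $\Omega^{-b}/(1-b)$. By Jensen's inequality and (S9), the frequency average of $\ln(\pi\rho_j/\eta^\theta)$ is at most $C_{\xi,\theta,\Omega}+2\ell_j/\xi$. Averaging over $j$ with (S8) proves (7). ∎

## III. LDOS and scattering rates at strong disorder

We prove Theorem 3. Take $\beta=1/4$, so that either $\ell_j=0$ or $\ell_j\ge1/4$. Set

$$p=\zeta^{1/4}\le\tfrac1{64},\qquad A=\frac{1+p}{1-p},\qquad\delta_j=\sqrt p+\sqrt{J/W}+\ell_j\ln(1/\zeta).$$

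By (S8), the site average of $\delta_j$ is at most $8\delta$.

We use the Poisson average

$$[\![f]\!]=\int\frac{W\,f(\omega)\,d\omega}{\pi(\omega^2+W^2)} .$$

For $f\ge0$, the average over $|\omega|\le\Omega$ is at most $(\pi W/\Omega)[\![f]\!]$. For every real $\lambda$, with $z_0=i(W+\eta)$,

$$[\![\ln|z-\lambda|]\!]=\ln|z_0-\lambda|,\qquad\Big[\!\!\Big[\Big(\frac{|\omega|+2W}{|\omega-\lambda|}\Big)^{1/2}\Big]\!\!\Big]\le C.\tag{S10}$$

The first relation is Poisson's formula. The second holds because $(|x|+2)^{1/2}/(1+x^2)$ is bounded and integrable.

*Step 1: a bound on each row of $G$.* Define

$$F_j=A\,\zeta^{-2\ell_j}\sum_S\frac{p^{\,d_j(S)}}{|z-\lambda_S|}.$$

We claim that

$$\|Re_j\|\le F_j,\qquad\sum_lp^{-|j-l|}|G_{jl}|\le F_j.\tag{S11}$$

Given $S$, choose $x\in S$ with $|x-j|=d=d_j(S)$. Then $r_x\le\ell_j+d/4$. By (S7), $|a_S(l)|\le\zeta^{|x-l|-r_x}$ for every $l$. Taking $l=j$ gives the first claim. Using $|j-l|\le d+|x-l|$, we also get

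$$|a_S(j)|\sum_lp^{-|j-l|}|a_S(l)|\le A\,\zeta^{3d/4-2r_x}\le A\,\zeta^{-2\ell_j}p^d .$$

The second claim follows because $G_{jl}=\sum_Sa_S(j)a_S(l)/(z-\lambda_S)$.

*Step 2: the logarithmic average of $F_j$.* We show that

$$[\![\ln_+(|z-\epsilon_j|F_j)]\!]\le C\delta_j.\tag{S12}$$

Suppose first that $\ell_j=0$. By (S7), the sets $S\ne\{j\}$ carry total weight at most $\sum_{x\ne j}\zeta^{3|x-j|/2}<1/2$. The line $S=\{j\}$ thus has weight above $1/2$. Since $\|f_j\|\le5J$, its position obeys

$$|\lambda_{\{j\}}-\epsilon_j|\le8J.\tag{S13}$$

Consequently,

$$|z-\epsilon_j|F_j\le A\Big[1+\frac{8J}{|z-\lambda_{\{j\}}|}+\sum_{S\ne\{j\}}p^{\,d_j(S)}\frac{|\omega|+2W}{|z-\lambda_S|}\Big].$$

Apply $\ln(1+\sum_kx_k)\le\sum_k\sqrt{x_k}$, followed by (S10). Since $\sum_{d\ge1}2\cdot4^dp^{d/2}\le16\sqrt p$, this gives (S12).

If $\ell_j\ge1/4$, treat the term $S=\{j\}$, when present, like the others. The resulting bound is $C+2\ell_j\ln(1/\zeta)\le C'\delta_j$.

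Eqs. (S1), (S11) and (S12) bound the Poisson average of the positive part of $\ln(\rho_j/\rho_j^0)$ by $C\delta_j$. Eqs. (S4) and (S10) bound that of the negative part by $C\sqrt{J/W}$. This proves (8).

*Step 3: determinants.* We combine Cramer's rule with a harmonic average of a determinant, a device borrowed from the theory of quasiperiodic operators [17].

Fix a site $i$ and an integer $r\ge1$. Let $I$ be the set of sites within distance $r$ of $i$, and let $G_I$ be the corresponding submatrix. Put

$$Y_i=\sum_{k\in I}\ln F_k-\ln|\det G_I| .$$

A determinant is bounded by the product of its absolute row sums, so $Y_i\ge0$ by (S11).

By Sec. I, all zeros and poles of the rational function $\det G_I$ are real. Applying (S10) to each factor gives

$$[\![\ln|\det G_I|]\!]=\ln|\det G_I(z_0)| .$$

At this point,

$$(z_0-\epsilon_k)G_{kl}(z_0)=\delta_{kl}+\langle f_k,R(z_0)e_l\rangle .$$

By (S3), the last matrix has norm at most $5J/W\le1/2$. Therefore

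$$\ln|\det G_I(z_0)|\ge-\sum_{k\in I}\big(\ln|z_0-\epsilon_k|+10J/W\big).$$

Together with (S10) and (S12), this yields

$$[\![Y_i]\!]\le C\sum_{k\in I}\delta_k.\tag{S14}$$

*Step 4: the local inverse.* Let $v_j=(G_I^{-1})_{ji}$. Since $G_I$ is symmetric, $v_j\det G_I$ is, up to a sign, the minor with row $j$ and column $i$ removed.

This minor is a sum over bijections $\sigma:I\setminus\{j\}\to I\setminus\{i\}$. Each satisfies $\sum_k(\sigma(k)-k)=j-i$, and so $\sum_k|\sigma(k)-k|\ge|i-j|$. By (S11), the minor has modulus at most $p^{|i-j|}\prod_{k\in I\setminus\{j\}}F_k$. Thus

$$|v_j|F_j\le p^{|i-j|}e^{Y_i}.\tag{S15}$$

*Step 5: the full inverse.* Let $\phi=\sum_{j\in I}v_jRe_j$. By (S11) and (S15), $\|\phi\|\le Ae^{Y_i}$.

For $k\in I$ we have $\langle e_k,\phi\rangle=\delta_{ki}$. For $k\notin I$, put $b_k=\langle e_k,\phi\rangle=\sum_{j\in I}G_{kj}v_j$. Such $k$ satisfy $|k-j|\ge r+1-|i-j|$, so

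$$\sum_{k\notin I}|b_k|\le\sum_{j\in I}|v_j|F_j\,p^{\,r+1-|i-j|}\le(2r+1)\,p^{r+1}e^{Y_i}.$$

The uniqueness property of the $\psi_k$ gives $\psi_i=\phi-\sum_{k\notin I}b_k\psi_k$. By (S6),

$$\|\psi_i\|\le e^{Y_i}\big[A+(2r+1)p^{r+1}(1+2J/\eta)\big].$$

Choose $r=\lceil\ln(1+2J/\eta)\rceil$. Since $(2r+1)p^r\le e^{-r}$, the bracket is at most $A+p$. Eq. (S5) then gives, at every frequency,

$$\ln(1+\Gamma_i/\eta)\le2Y_i+Cp .$$

Average over frequency, using $Y_i\ge0$ and (S14), and then over $i$. Each site lies in at most $2r+1\le C\ln(2+J/\eta)$ of the intervals $I$. This proves (9). ∎

The function $x\mapsto\ln(1+e^x)$ is convex. Hence, for any averaging,

$$\Gamma_{typ}/\eta\le\exp\langle\ln(1+\Gamma_i/\eta)\rangle-1.\tag{S16}$$

## IV. Details of disorder averaging

*From spins to fermions.* Let $\hat N$ be the particle number, and write $n_x=(1+Z_x)/2$ and $\epsilon_x=W(2h_x-1)$. After a Jordan–Wigner transformation, $(H+W\hat N)/W$ is a constant plus $\sum_xh_xZ_x$ plus two-site terms of norm at most $J/W$.

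Its spectrum is almost surely simple. If $U$ diagonalizes it, the operators $\tau_x=UZ_xU^\dagger$ therefore commute with both $H$ and $\hat N$.

Suppose that $\tau_x=\tau'+\tau''$, where $\tau'$ is supported in an interval not containing $j$. Take the parts of $\tau'$ and $\tau''$ that are even under $(-1)^{\hat N}$. This does not enlarge supports or norms, and the even part of $\tau'$ commutes with $\chi_j$. Thus

$$\|[\tau_x,\chi_j]\|\le2\|\tau''\|.\tag{S17}$$

In the class $L_k$-LIOM of Ref. [6], $\tau_x$ is approximated within radius $r$ to accuracy $C_xe^{-r/\xi}$, with $\mathrm{Prob}(C_x>u)=O(\ln^{-k}(1+u))$. By (S17), Eq. (6) holds with $r_x=1+\lceil\xi\ln_+C_x\rceil$. The mean of $M$ is then bounded for $k>2$.

*Proof of Theorem 1.* We use two known results.

- **Theorem 1 of Ref. [7].** There are $g_0,c_1,c_2>0$ such that the following holds for $g<g_0$. Consider $\sum_xh_xZ_x+\sum_I(g/2)^{|I|}O_I$. The $h_x$ are independent and uniform on $[0,1]$, and each $O_I$ is a fixed Hermitian operator of norm at most one on the interval $I$. With probability at least $\exp(-g^{c_2}L)$, there is a diagonalizing unitary for which every $UZ_xU^\dagger$ equals $\sum_{d\ge0}T_{x,d}$. Here $T_{x,d}$ is supported within distance $d$ of $x$, and $\|T_{x,d}\|\le g^{c_1d}$.

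- **Marton's inequality [18].** A law of $L$ variables with relative entropy $K$ with respect to a product law can be coupled to that law so that the expected fraction of differing variables is at most $\sqrt{K/(2L)}$.

Put $g=3\sqrt{J/W}$ and $\zeta=2g^{c_1}$. Choose $a$ small and then $w$ large, so that $\kappa$ is small and

$$\zeta^{1/8}+\sqrt{J/W}+g^{c_2/2}\le\kappa^4 .$$

Let $\Omega=\kappa^2W$ and $W'=W-\Omega$. Since $J/W'\le(g/2)^2$, the theorem of Ref. [7] applies at disorder strength $W'$.

Draw $\epsilon'$ uniformly from $[-W',W']^L$, conditioned on the event in that theorem. By (S17), this chain satisfies (6) with all $r_x=0$. Independently, draw one number $\mu$ uniformly from $[-\Omega,\Omega]$. Define $\mathsf P_*$ as the law of $\epsilon_i=\epsilon_i'+\mu$.

*(i)* The density of $\mathsf P_*$ relative to the uniform law on $[-W,W]^L$ is at most $(W/W')^L\exp(g^{c_2}L)\le\exp(2\kappa^2L)$. Marton's inequality proves (i).

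The same inequality applies to $\epsilon'$. For a uniformly chosen site, the law of $\epsilon_i'$ is therefore within $\kappa^4$ of the uniform law on $[-W',W']$ in total variation.

Let $x'$ be any variable independent of $\mu$ with $|x'-\epsilon_i'|\le8J$. The density of $x'+\mu$ at a point $u$ is

$$\frac{\mathrm{Prob}(|x'-u|\le\Omega)}{2\Omega}=\frac{1+O(\kappa^2)}{2W}\qquad\text{for }|u|\le W-3\Omega,\tag{S18}$$

and it is at most $C/W$ everywhere.

*(ii)* The shift $\mu$ leaves the eigenstates unchanged and replaces $z$ by $z-\mu$ in $G$ and $G_0$. Averaging over $\mu$ at $\omega=0$ is thus the same as averaging the primed chain over $|\omega|\le\Omega$.

Theorem 3 applies with $\delta W/\Omega\le\kappa^2$. Eqs. (9) and (S16) give (4) once $C\kappa\le1$. Eq. (8) gives

$$\ln\rho_{typ}=\ln(\eta/\pi)-2\,\mathbb E\ln|i\eta-\epsilon_i|+O(\kappa^2).$$

By (S18) with $x'=\epsilon_i'$, we have $\mathbb E\ln|i\eta-\epsilon_i|=\ln W-1+O(\kappa^2)$. This proves the first formula in (3).

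For the second, draw a frequency $X$ from the probability density $\rho_i(\omega)$ of the primed chain. Then $\rho_{avg}=\mathrm{Prob}(|X|\le\Omega)/(2\Omega)$. The difference $X-\epsilon_i'$ is the sum of a variable with second moment at most $25J^2$ and a Cauchy variable of width $\eta$. Its modulus exceeds $\kappa^4W$ with probability $O(\kappa^4)$. Hence $\mathrm{Prob}(|X|\le\Omega)=\Omega/W'+O(\kappa^4)$, as required.

*(iii)* Write

$$\frac{\pi\rho_i}\eta=\frac{a_{\{i\}}(i)^2}{\lambda_{\{i\}}^2+\eta^2}+B,$$

where $B\ge0$ collects the other lines. By (S7), $a_{\{i\}}(i)^2=1-O(\zeta^2)$ and $b:=\sum_{S\ne\{i\}}|a_S(i)|=O(\zeta)$.

By (S13), Eq. (S18) gives the density of $\lambda_{\{i\}}$. In the stated range of $y$, the first term therefore exceeds $y$ with probability $[1+O(\kappa)]/(W\sqrt y)$. The same estimate holds for the threshold $(1-\kappa)y$.

It remains to bound $\mathrm{Prob}(B>y')$ for $y'=\kappa y$. Regard $B$ as a function of frequency in the primed chain. Around each of its lines, remove an interval of half-length $|a_S(i)|/\sqrt{y'}$. The removed length is at most $2b/\sqrt{y'}$, and the integral of $B$ over the remaining frequencies is at most $2b\sqrt{y'}$. By Markov's inequality,

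$$\mathrm{Prob}(B>\kappa y)\le\frac{4b}{2\Omega\sqrt{\kappa y}}=\frac{O(\kappa)}{W\sqrt y}.$$

This proves (5). ∎

*Proof of the Corollary.* With $g^2=J/W$, the operator $(H+W\hat N)/W$ belongs, up to a constant, to the class of Ref. [5]. LLA is the following assumption, with fixed $C_0,\nu>0$. For every interval $I$ and every $u>0$, the restriction of this operator to $I$ has two eigenvalues closer than $u$ with probability at most $C_0^{|I|}u^\nu$.

For small $g$, Theorem 1 and Corollary 1 of Ref. [5] then provide a diagonalizing unitary and a random set of sites $\mathcal R$ such that

$$\tau_x=\sum_{I\ni x}T_I,\qquad\sum_{I\ni x}g^{-c_3|I\setminus(\mathcal R\cup\{x\})|}\,\|T_I\|\le C,$$

$$\mathrm{Prob}\big(|I\cap\mathcal R|\ge|I|/2\big)\le g^{c_4|I|^\alpha}.$$

Here $I$ denotes an interval, $T_I$ is supported in $I$, and $C,c_3,c_4,\alpha>0$ depend only on $C_0$ and $\nu$.

Let $r_x$ be the largest $d$ for which one of $[x-d,x-1]$ and $[x+1,x+d]$ lies in the chain and is at least half covered by $\mathcal R$. Set $r_x=0$ if there is no such $d$.

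For $|x-j|>r_x$, Eq. (S17) gives $\|[\tau_x,\chi_j]\|\le2Cg^{c_3|x-j|/2}$. For smaller distances, (6) is trivial. Thus (6) holds with $\zeta=g^{c_3/4}$ when $g$ is small. Moreover,

$$\mathbb E\,r_x^2\le2\sum_{d\ge1}d^2g^{c_4d^\alpha}=O(g^{c_4}).$$

Hence $\mathbb E\,\delta\le\kappa^4$ for suitable $a$ and $w$. Average (8) and (9) over the disorder with $\Omega=\kappa^2W$. The mean of $\ln|z-\epsilon_i|$ is $\ln W-1+O(\kappa^2)$, which gives $\rho_{typ}$. Eq. (S16) gives (4). ∎

## V. Energy-resolved LDOS and scattering rates at fixed broadening

We prove Theorem 4. Fix $i$, and write $\rho^{(n)}$ for its LDOS in the state $|n\rangle$. This is a probability density in $\omega$. For $s\ge0$,

$$\int e^{-is(\omega-\epsilon_i)}\rho^{(n)}d\omega=e^{-\eta s}\varphi_n(s),\qquad\varphi_n(s)=\langle e_i,e^{-is(\mathcal L-\epsilon_i)}e_i\rangle .$$

*Lower bound.* By (S2) and (S3),

$$\big|\varphi_n(s)-1+is\langle n|m_i|n\rangle\big|\le25J^2s^2/2 .$$

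Let $\Delta_n$ be the deviation of $\langle n|m_i|n\rangle$ from its mean over $\mathcal S$, so that $|\Delta_n|\le2J$. Taking $s=|\Delta_n|/(50J^2)$ gives

$$\|\rho^{(n)}-\bar\rho\|_1\ge e^{-\eta s}\big(s|\Delta_n|-25J^2s^2\big)\ge e^{-1/25}\frac{\Delta_n^2}{100J^2}.$$

The quantity $D_i$ is the mean of the relative entropies $\int\bar\rho\ln(\bar\rho/\rho^{(n)})\,d\omega$. By Pinsker's inequality, each is at least $\frac12\|\rho^{(n)}-\bar\rho\|_1^2$. Since $\overline{\Delta^4}\ge J^4q_i^2$, Eq. (10) follows.

*Sum rule.* We apply the moment sum rule for the self-energy [19] to single eigenstates. Integrating (S6) over frequency gives

$$\frac1\pi\int\Gamma_i\,d\omega=\|\Pi m_ie_i\|^2=\langle m_i^2\rangle-\sum_j\langle e_j,m_ie_i\rangle^2.\tag{S19}$$

By reality, $\langle e_j,m_ie_i\rangle=\frac12\langle\{\chi_j,m_i\chi_i\}\rangle$. This equals $\langle m_i\rangle$ for $j=i$, equals $-V_{\min(i,j)}\langle c_i^\dagger c_j\rangle$ for $j=i\pm1$, and vanishes otherwise.

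The construction of Sec. I also applies to the direct sum over $n\in\mathcal S$, with $e_j=|\mathcal S|^{-1/2}\bigoplus_n\chi_j|n\rangle$. It then produces $\bar G$ and $\Gamma_i^{ens}$. So (S19) holds for $\Gamma_i^{ens}$ with ensemble expectation values. Subtracting the mean of the eigenstate identities gives (11).

*Thermal limit.* The right side of (11) tends to zero under eigenstate thermalization.

For $D_i$, let $K=(1+5J/\eta)^2$. By (S4), both $\rho^{(n)}$ and $\bar\rho$ lie between $\rho_i^0/K$ and $K\rho_i^0$. Hence

$$D_i\le K^2\,\overline{\|\rho^{(n)}-\bar\rho\|_1}.$$

Split the frequency integral at $|\omega-\epsilon_i|=\Lambda$, and use Fourier inversion on the inner part. This gives

$$\|\rho^{(n)}-\bar\rho\|_1\le\frac{4K\eta}{\pi\Lambda}+\frac{2\Lambda}\pi\int_0^\infty e^{-\eta s}\,|\varphi_n(s)-\bar\varphi(s)|\,ds .$$

Now $\varphi_n(s)=e^{is\epsilon_i}\langle n|\{c_i(s),c_i^\dagger\}|n\rangle$. At fixed $s$, the Lieb–Robinson bound [20] approximates this anticommutator in norm by operators supported near $i$, uniformly in $L$. Eigenstate thermalization therefore gives $\overline{|\varphi_n(s)-\bar\varphi(s)|}\to0$. Let $L\to\infty$ using dominated convergence, and then let $\Lambda\to\infty$. This shows that $D_i\to0$. ∎
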